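\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.8in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\vc}{\mathbf}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vm}{\mathbf{m}}
\renewcommand{\rho}{\varrho}
\allowdisplaybreaks

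\title[Homogenization of compressible NSE: a short proof]{A short proof of homogenization for the unsteady compressible Navier-Stokes equations with $\gamma>3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oschmann and Pokorn\'y showed that holes of radius $\e^\alpha$ at mutual distance $\e$ do not affect the limit of the unsteady compressible Navier-Stokes equations in three dimensions, if the adiabatic exponent satisfies $\gamma>3$ and $\alpha>\max\{3,\frac{2\gamma-3}{\gamma-3}\}$. We give a short proof that quotes no result on perforated domains and no compensated compactness theorem. It needs only $\gamma>3$ and $\alpha>3$, because the convective term is estimated one hole at a time. We also show by examples that the hypotheses of the original statement on the initial data and on the holes have to be made more precise.
\end{abstract}

\maketitle

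\section{Introduction}

Suppose that about $\e^{-3}$ holes of radius $\e^\alpha$ are removed from a three-dimensional container filled with a viscous fluid. For steady \emph{incompressible} flow, the limit $\e\to0$ has been understood since the work of L.~Tartar \cite{Tartar} and G.~Allaire \cite{Allaire}. One finds Darcy's law for $\alpha<3$ and Brinkman's law for $\alpha=3$, while for $\alpha>3$ the holes leave no trace.\\

For \emph{compressible} flow with pressure $\rho^\gamma$, N.~Masmoudi \cite{Masmoudi} treated $\alpha=1$. Tiny holes were studied in the steady case by E.~Feireisl and Y.~Lu \cite{FL} and by L.~Diening, E.~Feireisl, and Y.~Lu \cite{DFL}, and in the unsteady case, for $\gamma>6$, by Y.~Lu and S.~Schwarzacher \cite{LS}. M.~Bravin \cite{Bravin} introduced test functions adapted to the pressure term and predicted that the unsteady result extends to
\begin{align}\label{old}
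\gamma>3,\qquad \alpha>\max\Big\{3,\frac{2\gamma-3}{\gamma-3}\Big\}.
\end{align}
F.~Oschmann and M.~Pokorn\'y \cite{OP} gave two proofs of this. Both rest on the two-scale Bogovski\u{\i} operator of \cite{DFL}, on its extension to negative Sobolev spaces via John domains in \cite{LS}, and on the Lions-Feireisl compactness theory. In addition, the first uses the restriction operator of \cite{Lu} and a decomposition of the pressure, and the second uses a two-scale version of Bravin's test functions. The same operator and the same range \eqref{old} appear in the recent work of F.~Oschmann and F.~Wendt \cite{OW} on a two-phase model.\\

Our aim is a simpler proof, written out in full. It rests on three observations.
\begin{enumerate}
\item If H\"older's inequality is applied to the convective term on each hole separately, then the test function enters through the \emph{maximum} of its local norms instead of their sum (Lemma~\ref{lem:cell}). The number of holes drops out, and with it the bound $\frac{2\gamma-3}{\gamma-3}$ in \eqref{old}.
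\item All corrections of test functions can be made at the single scale $\e^\alpha$. The inverse of the divergence is then a one-line formula, and its estimates follow by scaling (Lemma~\ref{lem:B}).
\item For $\gamma>3$, the field $\nabla\Delta^{-1}(\rho_\e-\rho)$ tends to zero uniformly. Two vector identities show that, after a cut-off of $\rho_\e$ near the holes, its material derivative tends to zero in $L^2$. This replaces the div-curl lemma (Section~\ref{sec:strong}).
\end{enumerate}
We quote only classical results on fixed domains: the theorems of Bogovski\u{\i}, DiPerna-Lions, and Aubin-Lions-Simon, and the Sobolev and Calder\'on-Zygmund inequalities.

Several ideas are borrowed. Repairing a cut-off by local solutions of the divergence equation goes back to \cite{Tartar,Allaire,DFL}; see \cite{BN,FRZ} for versions with one small body. The solenoidal matrix cut-off is Bravin's \cite{Bravin}, as developed in \cite{NO,OP}. The idea of estimating the pressure only at some distance from an obstacle is also in \cite{Bravin}. The scheme consisting of a pressure estimate, the effective viscous flux, and the function $\rho\log\rho$ is that of P.-L.~Lions \cite{Lions} and of \cite{FNP}. Lemma~\ref{lem:comm} is an elementary relative of the commutator estimates used in that theory. To our knowledge, the first observation and the resulting range $\alpha>3$ for $3<\gamma<6$ are new.

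Read literally, the statement in \cite{OP} needs three corrections, which concern the initial data and the shape of the holes. They are listed in Remark~\ref{rem:compare} and shown to be necessary in Section~\ref{sec:concl}.\\

\paragraph{\textbf{Notation.}} We set $Q=(0,T)\times D$, write $L^sL^t$ for $L^s(0,T;L^t(D))$, and similarly for other spaces, and denote the norm of $L^s(D)$ by $\|\cdot\|_s$. The conjugate exponent of $s$ is $s'$, and $1/s^*=1/s-1/3$ for $s<3$. Constants implied by $\lesssim$ do not depend on $\e$ or on the hole under consideration. Densities, velocities, and data are extended by zero to $\R^3$ without change of notation.\\

\paragraph{\textbf{Organization of the paper.}} Section~\ref{sec:model} contains the setting and the theorem. The uniform bounds are derived in Section~\ref{sec:bds}, and the limit is taken in Section~\ref{sec:conv}. Section~\ref{sec:concl}, which is not needed for the proof, discusses the hypotheses.

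\section{The model, weak solutions, and the main result}\label{sec:model}

\subsection{The perforated domain and the equations}
Let $D\subset\R^3$ be a smooth bounded domain. For $\e\in(0,1)$ put $r=\e^\alpha$ and $D_\e=D\setminus K_\e$, where $K_\e$ is compact and, for some points $x_1,\dots,x_N\in D$ depending on $\e$,
\begin{align}\label{holes}
K_\e\subset\bigcup_{i=1}^{N}B_r(x_i),\qquad \dist(x_i,\del D)>\e,\qquad |x_i-x_j|>2\e\quad(i\ne j).
\end{align}
We call the holes \emph{regular} if, for small $\e$, the sets $B_{4r}(x_i)\setminus K_\e$ are Lipschitz domains for which the constants in Bogovski\u{\i}'s theorem (Theorem~\ref{thm:Bog}) can be chosen independently of $\e$ and $i$. This covers balls, rescaled copies of finitely many Lipschitz bodies with connected complement, and the uniformly $C^2$ holes of \cite{DFL,LS}. Regularity will matter for only one assertion of the theorem.

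Given $T>0$ and $\vc f\in L^\infty(Q)$, we study in $(0,T)\times O$, with $O=D_\e$ or $O=D$, the system
\begin{align}\label{NSE}
\begin{cases}
\del_t\rho+\div(\rho\vu)=0,\\
\del_t(\rho\vu)+\div(\rho\vu\otimes\vu)+\nabla\rho^\gamma=\div\ms(\nabla\vu)+\rho\vc f,\\
\vu|_{\del O}=0,\quad \rho(0)=\rho_0,\quad(\rho\vu)(0)=\vm_0,
\end{cases}
\end{align}
where $\ms(\nabla\vu)=\mu(\nabla\vu+\nabla\vu^T-\frac23\div\vu\,\mathbb I)+\eta\div\vu\,\mathbb I$ with $\mu>0$ and $\eta\ge0$. Initial data are always assumed to satisfy $0\le\rho_0\in L^\gamma(O)$, $\vm_0=0$ on $\{\rho_0=0\}$, and $|\vm_0|^2/\rho_0\in L^1(O)$.

\subsection{Weak solutions and main result}
We use the same notion of solution as \cite{OP}.

\begin{defin}\label{def}
A \emph{renormalized finite energy weak solution} of \eqref{NSE} is a pair $(\rho,\vu)$ with the following properties.
\begin{itemize}
\item We have $0\le\rho\in C_{\rm weak}([0,T];L^\gamma(O))$, $\rho(0)=\rho_0$, $\vu\in L^2(0,T;W^{1,2}_0(O))$, and $\rho\vu\in L^\infty(0,T;L^{\frac{2\gamma}{\gamma+1}}(O))$.
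\item The equation
\begin{align}\label{ren}
\del_tb(\rho)+\div(b(\rho)\vu)=(b(\rho)-\rho b'(\rho))\div\vu\quad\text{in }\mathcal D'((0,T)\times\R^3)
\end{align}
holds for $b(z)=z$, and for all $b\in C([0,\infty))\cap C^1((0,\infty))$ with $|b'(z)|\le Cz^{-\kappa_0}$ on $(0,1]$ and $|b'(z)|\le Cz^{\kappa_1}$ on $[1,\infty)$, where $\kappa_0<1$ and $-1<\kappa_1\le\frac12(\frac53\gamma-1)-1$.
\item For all $\varphi\in C_c^\infty([0,T)\times O;\R^3)$,
\begin{align}\label{mom}
\begin{split}
\int_0^T\!\!\int_O\Big(\rho\vu\cdot\del_t\varphi+\rho\vu\otimes\vu:\nabla\varphi+\rho^\gamma\div\varphi-\ms(\nabla\vu):\nabla\varphi+\rho\vc f\cdot\varphi\Big)&\\
+\int_O\vm_0\cdot\varphi(0)&=0.
\end{split}
\end{align}
\item For almost all $\tau\in(0,T)$,
\begin{align}\label{EI}
\begin{split}
&\int_O\Big(\frac{\rho|\vu|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)(\tau)+\int_0^\tau\!\!\int_O\ms(\nabla\vu):\nabla\vu\\
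&\qquad\le\int_O\Big(\frac{|\vm_0|^2}{2\rho_0}+\frac{\rho_0^\gamma}{\gamma-1}\Big)+\int_0^\tau\!\!\int_O\rho\vc f\cdot\vu.
\end{split}
\end{align}
\end{itemize}
\end{defin}

Such solutions exist in smooth bounded domains whenever $\gamma>\frac32$, see \cite{FNP}.

\begin{theorem}\label{thm:main}
Let $\gamma>3$ and $\alpha>3$, and let $K_\e$ be any compact sets satisfying \eqref{holes}. Let $(\rho_\e,\vu_\e)$ be renormalized finite energy weak solutions of \eqref{NSE} in $D_\e$ whose initial data satisfy
\begin{align}\label{data}
\rho_{\e,0}\weak\rho_0\text{ in }L^\gamma(D),\qquad
\vm_{\e,0}\weak\vm_0\text{ in }L^{\frac{2\gamma}{\gamma+1}}(D),\qquad
\frac{|\vm_{\e,0}|^2}{\rho_{\e,0}}\weak\frac{|\vm_0|^2}{\rho_0}\text{ in }L^1(D).
\end{align}
Then the following holds along a subsequence.
\begin{enumerate}
\item[(a)] We have $\rho_\e\weak^*\rho$ in $L^\infty L^\gamma$ and $\vu_\e\weak\vu$ in $L^2W^{1,2}_0$. For regular holes, $\rho_\e\weak\rho$ in $L^{\frac53\gamma-1}(Q)$. For arbitrary holes, this last convergence holds once $\rho_\e$ is set to zero on the balls $B_{2r}(x_i)$.
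\item[(b)] The limit satisfies $\rho(0)=\rho_0$, \eqref{ren}, and \eqref{mom} in $D$, with $\rho^\gamma$ replaced by some $\overline p\in L^{\frac53-\frac1\gamma}(Q)$.
\item[(c)] If $\rho_{\e,0}\to\rho_0$ strongly in $L^\gamma(D)$, then $\rho_\e\to\rho$ in $L^1(Q)$, $\overline p=\rho^\gamma$, and $(\rho,\vu)$ is a renormalized finite energy weak solution of \eqref{NSE} in $D$ with data $(\rho_0,\vm_0)$.
\end{enumerate}
\end{theorem}

\begin{rem}\label{rem:compare}
Besides assuming \eqref{old}, the statement of \cite[Theorem~2.4]{OP} differs from ours in three ways. It omits the second condition in \eqref{data}, it claims that the limit solves \eqref{NSE} when the initial densities converge only weakly, and it claims $\rho_\e\weak\rho$ in $L^{\frac53\gamma-1}(Q)$ for arbitrary $K_\e$. Each of these fails, see Section~\ref{sec:concl}. The missing hypotheses are implicit in the proofs of \cite{OP}. They are needed there to pass to the limit in the initial momentum, to run the compactness argument for the density (strong convergence of the initial densities is assumed in \cite{Bravin,OW}), and to apply \cite{DFL,LS}. With these understood, Theorem~\ref{thm:main} contains the result of \cite{OP}.
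\end{rem}

\section{Uniform bounds}\label{sec:bds}

From now on $\e$ is so small that $4r<\e$. We put $H_i=B_{4r}(x_i)$ and $H=\bigcup_iH_i$. Since $N\lesssim\e^{-3}$,
\begin{align}\label{H}
r^{-2}|H|\lesssim\e^{\alpha-3}\to0.
\end{align}
We also fix the exponents
\[
\theta=\tfrac23\gamma-1>1,\qquad q=\frac\gamma\theta\in(\tfrac32,3),\qquad\lambda=q+1=\frac{\gamma+\theta}{\theta}\in(\tfrac52,4).
\]
They satisfy $\frac1\gamma+\frac13+\frac1q=1$ and $\gamma+\theta=\frac53\gamma-1>4$.

\subsection{Bounds from the energy inequality}
Mass is conserved, $|\rho\vc f\cdot\vu|\lesssim\rho+\rho|\vu|^2$, and $\int_D\ms(\nabla\vu):\nabla\vu\ge\mu\|\nabla\vu\|_2^2$ on $W^{1,2}_0(D)$. Hence \eqref{EI}, \eqref{data}, and Gr\"onwall's lemma give
\begin{align}\label{energy}
\|\rho_\e\|_{L^\infty L^\gamma}+\|\sqrt{\rho_\e}\vu_\e\|_{L^\infty L^2}+\|\vu_\e\|_{L^2W^{1,2}_0}\lesssim1.
\end{align}
By the inequalities of H\"older and Sobolev, the momentum $\vm_\e=\rho_\e\vu_\e$ then obeys
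\begin{align}\label{m}
\|\vm_\e\|_{L^\infty L^{\frac{2\gamma}{\gamma+1}}}+\|\vm_\e\|_{L^2L^{\frac{6\gamma}{\gamma+6}}}\lesssim1,\qquad\text{where }\ \tfrac{2\gamma}{\gamma+1}>\tfrac32,\quad\tfrac{6\gamma}{\gamma+6}>2.
\end{align}
The next lemma is the reason why $\alpha>3$ suffices.

\begin{lemma}\label{lem:cell}
For all $\vv\in W^{1,2}_0(D)$,
\begin{align}\label{cell}
r^{-2}\|\vv\|_{L^2(H)}^2\lesssim\sum_i\|\vv\|_{L^6(H_i)}^2\lesssim\|\nabla\vv\|_2^2.
\end{align}
Consequently, for every measurable function $G$,
\begin{align}\label{conv}
\int_0^T\!\!\int_H\rho_\e|\vu_\e|^2|G|\lesssim\operatorname*{ess\,sup}_{t}\,\max_i\|G(t)\|_{L^q(H_i)}.
\end{align}
\end{lemma}

\begin{proof}
The first inequality in \eqref{cell} is H\"older's. For the second, let $\vv_i$ be the mean of $\vv$ over $B_\e(x_i)$. The Sobolev-Poincar\'e inequality is scale invariant, so
\[
\|\vv\|_{L^6(H_i)}\le\|\vv-\vv_i\|_{L^6(B_\e(x_i))}+|H_i|^{\frac16}|\vv_i|
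\lesssim\|\nabla\vv\|_{L^2(B_\e(x_i))}+\e^{\frac{\alpha-3}2}\|\vv\|_{L^2(B_\e(x_i))}.
\]
Square, sum over the disjoint balls $B_\e(x_i)\subset D$, and use Poincar\'e's inequality in $D$. To get \eqref{conv}, sum the estimate
\[
\int_{H_i}\rho_\e|\vu_\e|^2|G|\le\|\rho_\e\|_\gamma\|\vu_\e\|_{L^6(H_i)}^2\|G\|_{L^q(H_i)}
\]
over $i$, integrate in time, and use \eqref{cell} and \eqref{energy}.
\end{proof}

\subsection{Improved integrability of the density}
We recall Bogovski\u{\i}'s theorem in the form of \cite[Theorem~10.11]{FN}.

\begin{theorem}\label{thm:Bog}
Let $U$ be a bounded Lipschitz domain. There is a linear operator $\B_U$ which, for every $1<s<\infty$, maps functions $a\in L^s(U)$ of mean zero to $W^{1,s}_0(U;\R^3)$, maps those in $C_c^\infty(U)$ to $C_c^\infty(U;\R^3)$, and satisfies
\[
\div\B_Ua=a,\qquad\|\nabla\B_Ua\|_{L^s}\le C\|a\|_{L^s},\qquad\|\B_U\div\vc F\|_{L^s}\le C\|\vc F\|_{L^s}.
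\]
Here $C=C(s,U)$, and $\vc F\in L^s(U)$ is any field with zero normal trace whose divergence lies in $L^t(U)$ for some $t>1$.
\end{theorem}

The constants do not change when $U$ is translated or dilated. Suppose that $a$ is bounded with mean zero, and that $a=\div\vc F+h$ in $\mathcal D'(\R^3)$, where $a$, $\vc F\in L^{s^*}$, and $h\in L^s$ vanish outside $U$ and $1<s<3$. Then $\vc F$ has zero normal trace and $h$ has mean zero. The theorem and Sobolev's inequality for $\B_Uh$ therefore give
\begin{align}\label{neg}
\|\B_Ua\|_{L^{s^*}}\lesssim\|\vc F\|_{L^{s^*}}+\|h\|_{L^s}.
\end{align}

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac32]$ and $\chi=1$ on $[2,\infty)$, and let
\[
g(x)=\chi\big(\min_i|x-x_i|/r\big).
\]
Then $g$ is smooth, $g=1$ outside the balls $B_{2r}(x_i)$, and $|\nabla g|\lesssim r^{-1}\mathbf 1_H$. To treat both kinds of holes at once, put
\[
(\Omega,\omega)=(D_\e,1)\ \text{ if the holes are regular},\qquad
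(\Omega,\omega)=\Big(D\setminus\bigcup_i\overline{B_r(x_i)},\,g\Big)\ \text{ otherwise}.
\]
In both cases $\omega\rho_\e$ vanishes outside $\Omega$, the function $g$ vanishes near $D\setminus\Omega$, and Theorem~\ref{thm:Bog} holds on the cells $U_i=H_i\cap\Omega$ with uniform constants.

Let $a$ be bounded, of mean zero, and zero outside $\Omega$. We define
\begin{align}\label{Beps}
\B_\e a=g\vv+\sum_i\B_{U_i}a_i,\qquad\text{where}\quad\vv=\B_Da,\quad a_i=\mathbf 1_{H_i}\div((1-g)\vv).
\end{align}
On $H_i$ we have $a_i=(1-g)a-\nabla g\cdot\vv$, so $a_i$ is bounded and vanishes outside $U_i$. It has mean zero because it is the divergence of a field with compact support in $H_i$. Thus \eqref{Beps} makes sense, and $\div\B_\e a=a$. Moreover, $\B_\e a\in C_c^\infty(\Omega)$ if $a\in C_c^\infty(\Omega)$.

\begin{lemma}\label{lem:B}
We have
\begin{align}\label{B1}
\|\nabla\B_\e a\|_2\lesssim\|a\|_2,\qquad
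\|\nabla\B_\e a\|_{L^q(D\setminus H)}+\max_i\|\nabla\B_\e a\|_{L^q(H_i)}\lesssim\|a\|_q.
\end{align}
If $a=\div\vc F+h$ in $\mathcal D'(\R^3)$, where $\vc F$ and $h$ vanish outside $\Omega$, then for $1<s<3$
\begin{align}\label{B2}
\|\B_\e a\|_{s^*}\lesssim\|\vc F\|_{s^*}+\|h\|_s.
\end{align}
\end{lemma}

\begin{proof}
Outside $H$ we have $\B_\e a=\vv$. On $H_i$, Theorem~\ref{thm:Bog} gives for $1<s<\infty$
\[
\|\nabla\B_\e a\|_{L^s(H_i)}\lesssim\|\nabla\vv\|_{L^s(H_i)}+r^{-1}\|\vv\|_{L^s(H_i)}.
\]
For $s=2$, square, sum, and apply \eqref{cell}. For $s=q<3$, use $r^{-1}\|\vv\|_{L^q(H_i)}\lesssim\|\vv\|_{q^*}\lesssim\|a\|_q$. This proves \eqref{B1}. Next, on $H_i$,
\[
a_i=\div((1-g)\vc F)+(1-g)h+\nabla g\cdot(\vc F-\vv),\qquad\text{and}\quad\|\nabla g\|_{L^3(H_i)}\lesssim1.
\]
Hence \eqref{neg} on $U_i$ yields
\[
\|\B_{U_i}a_i\|_{L^{s^*}(H_i)}\lesssim\|\vc F\|_{L^{s^*}(H_i)}+\|h\|_{L^s(H_i)}+\|\vv\|_{L^{s^*}(H_i)}.
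\]
Sum the $s^*$-th powers, recalling $s^*>s$, and estimate $\vv$ by \eqref{neg} on $D$.
\end{proof}

\begin{lemma}\label{lem:press}
The functions $\omega\rho_\e$ are bounded in $L^{\gamma+\theta}(Q)$.
\end{lemma}

\begin{proof}
We drop the index $\e$ from $\rho_\e,\vu_\e,\vm_\e$. For $k\ge1$ let $b=b(\rho)=\big(\frac{k\rho}{k+\rho}\big)^\theta$. This function is bounded, and $0\le b\le\rho^\theta$ and $0\le\rho b'\le\theta b$. We shall bound the finite quantity $X=\|\omega b\|_{L^\lambda(Q)}$ independently of $\e$ and $k$. On $D$, put
\[
a=\omega^2b-c(t)g,\qquad c(t)=\int_D\omega^2b\Big/\int_Dg.
\]
Then $a(t)$ lies in the domain of $\B_\e$. Since $\theta q=\gamma$ and $\lambda>2$,
\begin{align}\label{a}
|c|+\|a\|_{L^\infty L^q}\lesssim1,\qquad\|a\|_{L^2(Q)}\lesssim X.
\end{align}
By \eqref{ren}, $\del_ta=\div\vc F+h$, where $\vc F=-\omega^2b\vu$, $h=h_0-c'g$,
\[
h_0=\omega^2(b-\rho b')\div\vu+2\omega b\,\vu\cdot\nabla\omega,\qquad c'=\int_Dh_0\Big/\int_Dg.
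\]
Note that $\vu\cdot\nabla\omega$ is bounded in $L^2(Q)$ by \eqref{cell}. With $\frac1s=\frac12+\frac1\lambda$, so that $\frac1{s^*}=\frac16+\frac1\lambda$, H\"older's inequality gives
\begin{align}\label{Fh}
\|\vc F\|_{L^sL^{s^*}}+\|h\|_{L^s(Q)}\lesssim X.
\end{align}

Let $\psi\in C_c^\infty(0,T)$ with $0\le\psi\le1$ and $\int|\psi'|\le2$, and let $a^\delta$ be a mollification of $a$ in time. The field $\psi\B_\e a^\delta$ may be used in \eqref{mom}. Indeed, a product $\psi_1(t)\B_\e a_1(x)$ with $\psi_1\in C_c^\infty(0,T)$ is a test function if $a_1\in C_c^\infty(\Omega)$ has mean zero. Bounded almost everywhere approximation extends \eqref{mom} to bounded $a_1$ of mean zero, and $\psi\B_\e a^\delta$ is an integral of such products. We obtain
\begin{align*}
\int_Q\psi\rho^\gamma a^\delta={}&-\int_Q(\psi'\vm+\psi\rho\vc f)\cdot\B_\e a^\delta-\int_Q\psi\rho\vu\otimes\vu:\nabla\B_\e a^\delta\\
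&+\int_Q\psi\,\ms(\nabla\vu):\nabla\B_\e a^\delta-\int_Q\psi\,\vm\cdot\B_\e\del_ta^\delta=I_1+I_2+I_3+I_4.
\end{align*}
The bounds \eqref{a} and \eqref{Fh} survive the mollification. By \eqref{B2} with $\vc F=0$ and exponent $\frac32$, the field $\B_\e a^\delta$ is bounded in $L^\infty L^3$, so $|I_1|\lesssim1$. By \eqref{B1}, together with \eqref{conv} on $H$ and H\"older's inequality on $D\setminus H$, we have $|I_2|\lesssim1$. Also $|I_3|\lesssim X$ by \eqref{B1}. Finally, interpolate the two norms in \eqref{m} with weights $\frac2\lambda$ and $1-\frac2\lambda$. As
\[
\frac12\Big(1-\frac2\lambda\Big)=1-\frac1s,\qquad
\frac2\lambda\,\frac{\gamma+1}{2\gamma}+\Big(1-\frac2\lambda\Big)\frac{\gamma+6}{6\gamma}=\frac56-\frac1\lambda=1-\frac1{s^*},
\]
this bounds $\vm$ in the dual of $L^sL^{s^*}$. Hence $|I_4|\lesssim X$ by \eqref{B2} and \eqref{Fh}.

Let $\delta\to0$ and then $\psi\to1$. Since $b^{\lambda-1}\le\rho^\gamma$ and $\omega^\lambda\le\omega^2$,
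\[
X^\lambda\le\int_Q\omega^2\rho^\gamma b=\int_Q\rho^\gamma a+\int_Qcg\rho^\gamma\lesssim1+X.
\]
Thus $X\lesssim1$, and $k\to\infty$ gives $\int_Q\omega^\lambda\rho^{\gamma+\theta}\lesssim1$. This suffices because $\lambda\le\gamma+\theta$.
\end{proof}

\section{Convergences}\label{sec:conv}

\subsection{Limiting functions and the continuity equation}
Put $\sigma_\e=g\rho_\e\le\omega\rho_\e$. This function differs from $\rho_\e$ only on $H$, and $|H|\to0$. By \eqref{energy}, Lemma~\ref{lem:press}, and the Arzel\`a-Ascoli theorem applied to $\del_t\rho_\e=-\div\vm_\e$, there is a subsequence along which
\begin{align}\label{limits}
\begin{aligned}
\vu_\e&\weak\vu\ \text{ in }L^2W^{1,2}_0,&\qquad\rho_\e,\sigma_\e&\to\rho\ \text{ in }C_{\rm weak}([0,T];L^\gamma(D)),\\
\sigma_\e&\weak\rho\ \text{ in }L^{\gamma+\theta}(Q),&\sigma_\e^\gamma&\weak\overline p\ \text{ in }L^{\lambda'}(Q).
\end{aligned}
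\end{align}
Here $\lambda'=\frac53-\frac1\gamma$. Together with Lemma~\ref{lem:press}, this proves part (a) of Theorem~\ref{thm:main} and $\rho(0)=\rho_0$.

The embedding $L^\gamma(D)\subset W^{-1,3}(D)$ is compact, so $\rho_\e\to\rho$ in $L^\infty W^{-1,3}$. Since a product of two $W^{1,2}_0$ functions is bounded in $W^{1,3/2}_0$, we get
\begin{align}\label{prod}
\int_Q(\rho_\e-\rho)\,\vv_\e\cdot\vv_\e'\to0\qquad\text{whenever }\vv_\e,\vv_\e'\text{ are bounded in }L^2W^{1,2}_0.
\end{align}
In particular $\vm_\e\weak\rho\vu$ in $L^2(Q)$, and $(\rho,\vu)$ solves the continuity equation in $(0,T)\times\R^3$.

We now recall the regularization lemma of DiPerna and Lions (\cite{DL}, \cite[Lemmas~6.9 and~6.15]{NS}). If $0\le\rho\in C_{\rm weak}([0,T];L^\gamma(D))$, $\gamma>3$, and $\vu\in L^2W^{1,2}_0$ solve the continuity equation in $(0,T)\times\R^3$, then $\rho\in C([0,T];L^2(D))$. If in addition $\rho\in L^{\frac53\gamma-1}(Q)$, then \eqref{ren} holds for all $b$ in Definition~\ref{def}. Thus the limit satisfies \eqref{ren}, and both $\rho_\e$ and $\rho$ belong to $C([0,T];L^2(D))$.

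\subsection{Limit in the momentum equation}
Following \cite{Bravin}, define a smooth matrix field $\Phi$ by $\Phi=\mathbb I$ outside $H$ and
\[
\Phi(x)\vc e=\tfrac12\curl\Big[\chi\Big(\frac{|x-x_i|}{2r}\Big)\,\vc e\times(x-x_i)\Big]\qquad(x\in H_i,\ \vc e\in\R^3).
\]
Its columns are solenoidal, it vanishes on the balls $B_{3r}(x_i)$, and $|\mathbb I-\Phi|+r|\nabla\Phi|\lesssim\mathbf 1_H$. For $\varphi\in C_c^\infty([0,T)\times D;\R^3)$ let
\begin{align*}
\M_\e(\varphi)={}&\int_Q\Big(\vm_\e\cdot\del_t\varphi+\rho_\e\vu_\e\otimes\vu_\e:\nabla\varphi+\sigma_\e^\gamma\div\varphi-\ms(\nabla\vu_\e):\nabla\varphi+\rho_\e\vc f\cdot\varphi\Big)\\
&+\int_D\vm_{\e,0}\cdot\varphi(0),\\
\|\varphi\|_*={}&\|\varphi\|_{L^\infty(Q)}+\|\del_t\varphi\|_{L^2(Q)}+\|\nabla\varphi\|_{L^\infty L^3}+\|\nabla\varphi\|_{L^4(Q)}.
\end{align*}
The field $\Phi\varphi$ is a test function in $D_\e$, and $\sigma_\e=\rho_\e$ on its support. Hence
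\begin{align}\label{exact}
\M_\e(\Phi\varphi)=0.
\end{align}

\begin{lemma}\label{lem:M}
There are numbers $\delta_\e\to0$ such that $|\M_\e(\varphi)|\le\delta_\e\|\varphi\|_*$ for all $\varphi$ as above.
\end{lemma}

\begin{proof}
By \eqref{exact}, $\M_\e(\varphi)=\M_\e((\mathbb I-\Phi)\varphi)$. No derivative of $\Phi$ appears in the pressure term, because the columns of $\Phi$ are solenoidal. Therefore
\begin{align*}
|\M_\e(\varphi)|\lesssim{}&\int_0^T\!\!\int_H\Big(|\vm_\e||\del_t\varphi|+\big(\rho_\e|\vu_\e|^2+\sigma_\e^\gamma+|\nabla\vu_\e|\big)|\nabla\varphi|+\rho_\e|\varphi|\Big)+\int_H|\vm_{\e,0}||\varphi(0)|\\
&+\|\varphi\|_{L^\infty(Q)}\int_0^T\!\!\int_Hr^{-1}\big(\rho_\e|\vu_\e|^2+|\nabla\vu_\e|\big).
\end{align*}
Each term in the first line is at most a positive power of $|H|$ times $C\|\varphi\|_*$. This follows from H\"older's inequality, since $\vm_\e$, $\rho_\e|\vu_\e|^2$, and $\sigma_\e^\gamma$ are bounded in $L^2L^{\frac{6\gamma}{\gamma+6}}$, $L^1L^{q'}$, and $L^{\lambda'}(Q)$, with $\frac{6\gamma}{\gamma+6}>2$, $q<3$, and $\lambda<4$; the other terms are immediate. For the second line, \eqref{conv} with $G=r^{-1}$ and \eqref{H} give
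\begin{align}\label{small}
\int_0^T\!\!\int_Hr^{-1}\big(\rho_\e|\vu_\e|^2+|\nabla\vu_\e|\big)\lesssim r^{1-\frac3\gamma}+\e^{\frac{\alpha-3}2}\to0,
\end{align}
which completes the proof.
\end{proof}

\begin{lemma}\label{lem:u}
We have $\rho(\vu_\e-\vu)\to0$ in $L^2(Q)$.
\end{lemma}

\begin{proof}
By \eqref{exact} and \eqref{small}, $\del_t(\Phi^T\vm_\e)=A_\e+\div A_\e'$ with $A_\e,A'_\e$ bounded in $L^1(Q)$. So this derivative is bounded in $L^1W^{-3,2}$. By the Aubin-Lions-Simon lemma \cite[Corollary~4]{Simon}, a sequence bounded in $L^2(Q)$ with this property is precompact in $L^2W^{-1,2}$. Since $(\mathbb I-\Phi^T)\vm_\e\to0$ in $L^2(Q)$ by \eqref{m}, it follows that $\vm_\e\to\rho\vu$ in $L^2W^{-1,2}$. Using also \eqref{prod},
\[
\int_Q\rho|\vu_\e-\vu|^2=\int_Q(\rho-\rho_\e)\vu_\e\cdot(\vu_\e-\vu)+\int_Q(\vm_\e-\rho\vu)\cdot(\vu_\e-\vu)\to0.
\]
Thus $\rho(\vu_\e-\vu)\to0$ in $L^2L^1$. Interpolating with its bound in $L^2L^{\frac{6\gamma}{\gamma+6}}$ gives the claim.
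\end{proof}

By \eqref{prod} and Lemma~\ref{lem:u}, for every smooth matrix field $G$ on $\overline Q$,
\begin{align}\label{quad}
\lim_{\e\to0}\int_Q\rho_\e\vu_\e\otimes\vu_\e:G=\lim_{\e\to0}\int_Q\rho\vu_\e\otimes\vu_\e:G=\int_Q\rho\vu\otimes\vu:G.
\end{align}
All other terms of $\M_\e(\varphi)$ converge by \eqref{data}, \eqref{limits}, and $\vm_\e\weak\rho\vu$. Lemma~\ref{lem:M} now proves part (b).

\subsection{Strong convergence of the density}\label{sec:strong}
Let $\nabla\Delta^{-1}$ denote convolution with $x/(4\pi|x|^3)$. Let $\Pi=\nabla\Delta^{-1}\div$ be the orthogonal projection of $L^2(\R^3;\R^3)$ onto gradient fields.

\begin{lemma}\label{lem:comm}
If $d\in L^\gamma(D)$, $\vw=\nabla\Delta^{-1}d$, and $\vv\in W^{1,2}_0(D)$, then
\[
\|(\vv\cdot\nabla)\vw-\Pi(d\,\vv)\|_{L^2(\R^3)}\lesssim\|\vw\|_\infty\|\nabla\vv\|_2.
\]
\end{lemma}

\begin{proof}
As $d,\nabla\vw\in L^3(D)$, we may assume $\vv\in C_c^\infty(D)$ by density. Since $\curl\vw=0$ and $\div\vw=d$,
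\begin{align*}
(\vv\cdot\nabla)\vw&=\nabla(\vv\cdot\vw)-\textstyle\sum_jw_j\nabla v_j,\\
(\vv\cdot\nabla)\vw-d\,\vv&=\curl(\vw\times\vv)+(\vw\cdot\nabla)\vv-\vw\div\vv.
\end{align*}
Apply $\mathrm{Id}-\Pi$ to the first line and $\Pi$ to the second, and add. The gradient and the curl disappear. What remains on the right are projections of fields bounded pointwise by $C|\vw||\nabla\vv|$.
\end{proof}

\begin{lemma}\label{lem:flux}
For every $\tau\in[0,T]$,
\[
\liminf_{\e\to0}\int_0^\tau\!\!\int_D\rho_\e\div\vu_\e\ge\int_0^\tau\!\!\int_D\rho\div\vu.
\]
\end{lemma}

\begin{proof}
Put $d_\e=\sigma_\e-\rho$ and $\vw_\e=\nabla\Delta^{-1}d_\e$. By the Calder\'on-Zygmund inequality, $\nabla\vw_\e$ is bounded in $L^\infty L^3\cap L^4(Q)$. Since $\gamma>3$, the operator $\nabla\Delta^{-1}:L^\gamma(D)\to C(\overline D)$ is compact, so \eqref{limits} gives
\[
\vw_\e\to0\quad\text{uniformly on }Q.
\]
Subtracting the continuity equations, we find
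\[
\del_td_\e=-\div(d_\e\vu_\e)-\div(\rho(\vu_\e-\vu))+\vm_\e\cdot\nabla g,
\]
and therefore
\[
\del_t\vw_\e+(\vu_\e\cdot\nabla)\vw_\e=\big[(\vu_\e\cdot\nabla)\vw_\e-\Pi(d_\e\vu_\e)\big]-\Pi(\rho(\vu_\e-\vu))+\nabla\Delta^{-1}(\vm_\e\cdot\nabla g).
\]
The first two terms on the right tend to zero in $L^2(Q)$ by Lemmas~\ref{lem:comm} and~\ref{lem:u}. So does the third, because $\nabla\Delta^{-1}:L^{6/5}\to L^2$ is bounded and, by \eqref{cell},
\[
\|\vm_\e\cdot\nabla g\|_{6/5}\lesssim\|\rho_\e\|_{L^3(H)}\,r^{-1}\|\vu_\e\|_{L^2(H)}\lesssim|H|^{\frac13-\frac1\gamma}\|\nabla\vu_\e\|_2.
\]
We have shown that
\begin{align}\label{material}
\del_t\vw_\e+(\vu_\e\cdot\nabla)\vw_\e\to0\quad\text{in }L^2(Q).
\end{align}
In particular, $\del_t\vw_\e$ is bounded in $L^2(Q)$.

Let $0\le\zeta\in C_c^\infty(Q)$. Then $\|\zeta\vw_\e\|_*\lesssim1$, and Lemma~\ref{lem:M}, extended by mollification, gives $\M_\e(\zeta\vw_\e)\to0$. In this expression, every term containing $\vw_\e$ undifferentiated is $O(\|\vw_\e\|_{L^\infty(Q)})$. What is left of the two inertial terms is $\int_Q\zeta\vm_\e\cdot(\del_t\vw_\e+(\vu_\e\cdot\nabla)\vw_\e)$, which tends to zero by \eqref{m} and \eqref{material}. Since $\nabla\vw_\e$ is symmetric, two integrations by parts give, with $\nu=\frac43\mu+\eta$,
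\[
\int_Q\zeta\,\ms(\nabla\vu_\e):\nabla\vw_\e=\nu\int_Q\zeta\,d_\e\div\vu_\e+O(\|\vw_\e\|_{L^\infty(Q)}).
\]
By the monotonicity of the pressure and $d_\e\weak0$ in $L^{\gamma+\theta}(Q)\subset L^\lambda(Q)$, we conclude that
\[
\nu\int_Q\zeta\,d_\e\div\vu_\e=\int_Q\zeta\,\sigma_\e^\gamma d_\e+o(1)\ge\int_Q\zeta\,\rho^\gamma d_\e+o(1)=o(1).
\]
As $d_\e\div\vu_\e$ is bounded in $L^{4/3}(Q)$, we may replace $\zeta$ by the indicator of $(0,\tau)\times D$ in the resulting inequality $\liminf\int_Q\zeta\,d_\e\div\vu_\e\ge0$. It remains to note that $\sigma_\e-\rho_\e\to0$ in $L^2(Q)$ and $\div\vu_\e\weak\div\vu$ in $L^2(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $\ell(z)=z\log z$. Integrating \eqref{ren} with $b=\ell$ gives, for all $\tau\in[0,T]$,
\[
\int_D\ell(\rho_\e(\tau))=\int_D\ell(\rho_{\e,0})-\int_0^\tau\!\!\int_D\rho_\e\div\vu_\e,
\]
and the same identity holds for $(\rho,\vu)$. Lemma~\ref{lem:flux} and the strong convergence of $\rho_{\e,0}$ yield $\limsup\int_D\ell(\rho_\e(\tau))\le\int_D\ell(\rho(\tau))$. Since $\ell''(z)=1/z$, we have at time $\tau$
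\[
\int_D\frac{(\rho_\e-\rho)^2}{8(\rho_\e+\rho)}\le\int_D\Big[\frac{\ell(\rho_\e)+\ell(\rho)}2-\ell\Big(\frac{\rho_\e+\rho}2\Big)\Big].
\]
The right side tends to zero, because $\int_D\ell$ is weakly lower semicontinuous. By the Cauchy-Schwarz inequality, $\rho_\e(\tau)\to\rho(\tau)$ in $L^1(D)$. Hence $\rho_\e$ and $\sigma_\e$ converge to $\rho$ in $L^1(Q)$. By \eqref{limits}, $\sigma_\e\to\rho$ in $L^\gamma(Q)$, so $\overline p=\rho^\gamma$.

Finally, integrate \eqref{EI} against a nonnegative test function of $\tau$. The right side converges by the assumptions on the data and $\vm_\e\weak\rho\vu$. The kinetic energy converges by \eqref{quad}, and the other two terms on the left are weakly lower semicontinuous. So $(\rho,\vu)$ satisfies \eqref{EI} in $D$, and the theorem is proved.
\end{proof}

\section{Concluding remarks: the role of the hypotheses}\label{sec:concl}

We justify the three points of Remark~\ref{rem:compare}. The examples work for all $\gamma>3$ and $\alpha>3$, and in particular in the range \eqref{old}.\\

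\paragraph{\textbf{Initial momenta.}} The first and third conditions in \eqref{data} are unchanged when $\vm_{\e,0}$ is replaced by $-\vm_{\e,0}$. They therefore cannot determine the initial momentum of the limit.\\

\paragraph{\textbf{Initial densities.}} Take no holes, $\vc f=0$, $\vm_{\e,0}=0$, and $\rho_{\e,0}=1+A(x)\sin(\vc e\cdot x/\e)$, where $|\vc e|=1$ and $A\in C_c^\infty(D;[0,1])$ is not identically zero. Then $\rho_{\e,0}\weak1$, and $\rho_{\e,0}^\gamma\weak p_0$ with $p_0$ not constant. Let $b\in C^1$ equal $z^\gamma$ on $[0,2]$ and be affine on $[2,\infty)$. Then $E(z)=z^\gamma-b(z)$ is convex and nonnegative. By \eqref{ren} and \eqref{energy},
\[
\Big|\int_D\big(b(\rho_\e(t))-\rho_{\e,0}^\gamma\big)\phi\Big|\le C_\phi\sqrt t\qquad\text{for }\phi\in C^1(\overline D).
\]
Taking $\phi=1$ and using \eqref{EI} gives $\int_DE(\rho_\e(t))\lesssim\sqrt t$. In the limit, for almost all $t$,
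\[
\Big|\int_D(\overline p(t)-p_0)\phi\Big|\le C_\phi\sqrt t,\qquad\int_DE(\rho(t))\lesssim\sqrt t.
\]
As $\rho(t)\to1$ in $L^2(D)$ for $t\to0$ and $b$ is Lipschitz, the second bound shows that $\rho(t)^\gamma\to1$ in $L^1(D)$. Thus $\nabla(\overline p-\rho^\gamma)(t)\to\nabla p_0\ne0$ in distributions as $t\to0$ outside a null set. By part (b), the limit does not solve \eqref{NSE}, even in the sense of distributions.\\

\paragraph{\textbf{Shape of the holes.}} Take a single smooth hole, obtained from the shell $\{\frac r4\le|x-x_1|\le\frac r2\}$ by removing a set of volume at most $r^9$ that contains a channel from the cavity to the outside. Let $\vc f=0$, $\vm_{\e,0}=0$, and $\rho_{\e,0}=1+r^{-3/\beta}\mathbf 1_{B_{r/4}(x_1)}$ on $D_\e$, where $\gamma<\beta<\gamma+\theta$. Then $\rho_{\e,0}\to1$ in $L^\gamma(D)$. Test the continuity equation with a cut-off $\phi$ that equals $1$ on $B_{r/4}(x_1)$ and $0$ outside $B_{r/2}(x_1)$, with $|\nabla\phi|\lesssim r^{-1}$. By \eqref{m},
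\[
\Big|\int_D(\rho_\e(t)-\rho_{\e,0})\phi\Big|\lesssim r^{-1}r^{9/2}.
\]
So the mass in $B_{r/2}(x_1)$ stays above a multiple of $r^{3-3/\beta}$, and Jensen's inequality gives
\[
\int_Q\rho_\e^{\gamma+\theta}\gtrsim r^{3-3(\gamma+\theta)/\beta}\to\infty.
\]
Hence the bound in $L^{\frac53\gamma-1}$ up to the boundary of the holes requires an assumption on their shape. The homogenization result itself, by Theorem~\ref{thm:main}, does not.

\end{document}
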